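\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defa}[thm]{Definition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\title{Density of Lee--Yang zeros on graphs of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ising model, Lee--Yang zeros, absolute continuity, transitive graphs, volume growth.}

\begin{document}

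\begin{abstract}
We study the distribution of the Lee--Yang zeros of the ferromagnetic Ising model in the thermodynamic limit. We prove that it has a bounded density, at every positive temperature, on every quasi-transitive graph of exponential growth. Our bounds also give a modulus of continuity on graphs of slower growth, and control the number of zeros in short arcs for finite transitive graphs of logarithmic diameter.
\end{abstract}

\maketitle

\section{Introduction}

Lee and Yang \cite{LY} proved that the partition function of an Ising ferromagnet, as a polynomial in the activity, has all its zeros on the unit circle. They went on to express the free energy and the magnetization in terms of the \emph{density} of these zeros in the thermodynamic limit. It is not hard to show that the zeros have a limiting distribution, the \emph{Lee--Yang measure}. Whether this measure really has a density is a long-standing question; see \cite{BLR,CHJR,JN}. It amounts to understanding the magnetization as the external field approaches the imaginary axis, where the Gibbs weights oscillate and the usual correlation inequalities are lost.

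The simplest case is the $N$-cycle with coupling $J>0$. The transfer matrix shows that the zeros $e^{\ii\theta}$ solve
\[
\cos\frac{\theta}{2}=\sqrt{1-e^{-4J}}\,\cos\frac{(2j-1)\pi}{2N}\,,\qquad j=1,\dots,N\,.
\]
As $N\to\infty$, the magnetization in a field $h$ and the density of zeros become
\begin{equation}\label{e:chain}
\frac{\sinh h}{\sqrt{\sinh^2h+e^{-4J}}}\qquad\text{and}\qquad \frac{1}{2\pi}\cdot\frac{\sin(\theta/2)}{\sqrt{\sin^2(\theta/2)-e^{-4J}}}\,,
\end{equation}
the latter on the arc where $\sin(\theta/2)>e^{-2J}$. So a density exists, but it is unbounded at the two endpoints of the arc, the \emph{Yang--Lee edges}.

Beyond this example, results are of two kinds. On $\Z^d$ with $d\ge2$, a density was obtained at sufficiently low temperature in \cite{BBCKK}, by contour methods. At arbitrary temperature, the known results rest on an exact recursion. The measure is absolutely continuous for the diamond hierarchical lattice \cite{BLR}. In contrast, for large balls in a regular tree it is \emph{not} absolutely continuous, at any positive temperature \cite{CHJR}.

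In this paper we answer the question positively, at all temperatures, for all quasi-transitive graphs of exponential growth. No recursion and no small parameter is used. This class contains all nonamenable quasi-transitive graphs, such as the regular tilings of the hyperbolic plane and the product of $\Z^d$ with a regular tree of degree at least $3$. It also contains the Cayley graphs of all finitely generated linear or solvable groups which are not virtually nilpotent \cite{dlH}. It does not contain $\Z^d$, for which we do not prove the existence of a density.

\subsection{Main results}
Graphs $G=(V,E)$ are simple, with degrees at most $D$. Each edge carries a coupling $J_e\ge J_0>0$, in which the inverse temperature is absorbed. We write $d(u,v)$ for the graph distance, $B(u,r)$ for the balls, $\D$ for the open unit disc and $\T$ for the unit circle.

For $\sigma\in\{\pm1\}^V$ and $e=\{u,w\}$, put $\sigma_e=\sigma_u\sigma_w$. If $G$ is finite, let
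\[
p(\mathbf z)=\sum_{\sigma}\exp\Big(\sum_{e\in E}J_e\sigma_e\Big)\prod_{u:\,\sigma_u=-1}z_u\,,\qquad \mathbf z=(z_u)\in\C^V\,.
\]
For $z_u=e^{-2h_u}$, this is $e^{-\sum h_u}$ times the partition function in the fields $h_u$. We use the following form of the Lee--Yang theorem \cite{LY}: \emph{if all couplings are nonnegative, then $p$ has no zero in $\D^V$.} The magnetization at $u$ is
\[
M_u(z)=1-2z\,\frac{\partial_{z_u}p}{p}(z,\dots,z)\,,\qquad z\in\D\,.
\]
If $G$ is infinite, $M_u$ is defined as the limit of the magnetizations of finite induced subgraphs exhausting $G$; see Lemma~\ref{lem:local}. In both cases $M_u$ is holomorphic on $\D$, with $\Re M_u>0$ and $M_u(0)=1$.

\begin{defa}
The \emph{Lee--Yang measure} of $G$ at $u$ is the probability measure $\nu_u$ on $\T$ such that
\[
M_u(z)=\int_\T\frac{\omega+z}{\omega-z}\,\dd\nu_u(\omega)\,.
\]
\end{defa}

If $G$ is finite, the average of the $\nu_u$ is the uniform distribution on the zeros of $p(z,\dots,z)$. We discuss limits of these distributions in \S~\ref{sec:seq}.

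We say that $G$ is \emph{quasi-transitive} if its coupling-preserving automorphisms have finitely many orbits on $V$, and \emph{transitive} if there is one orbit. The growth rate of a connected graph is $\gamma=\limsup_{r\to\infty}\frac1r\log|B(o,r)|$, which does not depend on $o$. Throughout, $C_0\ge 8e$ denotes a constant depending only on $D$ and $J_0$.

\begin{thm}\label{thm:main}
Let $G$ be connected and quasi-transitive, with $k$ orbits and growth rate $\gamma>0$. Then for all $u\in V$ and $z\in\D$,
\[
|M_u(z)|\le L:=C_0\,(\coth J_0)^{k-1}\max(1,\gamma^{-1})\,.
\]
Consequently, $\nu_u$ is absolutely continuous, with density at most $L$ with respect to $\frac{\dd\theta}{2\pi}$.
\end{thm}

This follows from an inequality which needs no symmetry at all. It says that the magnetization can be large everywhere only if the graph grows slowly.

\begin{thm}\label{thm:growth}
Let $G$ be connected, finite or infinite, and let $z\in\D$. Put
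\[
m=\inf_{v\in V}|1+M_v(z)|\,.
\]
If $m>C_0$, then for every $o\in V$,
\begin{equation}\label{e:growth}
\sum_{v\in V}e^{-C_0\,d(o,v)/m}\le\frac{8}{(1-|z|^2)\,m}\,.
\end{equation}
\end{thm}

The form of \eqref{e:growth} is optimal. Indeed, on $\Z$, as $z$ tends radially to a Yang--Lee edge, \eqref{e:chain} gives $m\asymp(1-|z|)^{-1/2}$, so both sides are of order $m$.

When the growth is subexponential, we still get a modulus of continuity.

\begin{cor}\label{cor:modulus}
Let $G$ be infinite, connected and quasi-transitive, with $k$ orbits. Fix $o\in V$. For $0<\delta<1$, let $R(\delta)$ be the largest integer $r\ge0$ with $r\,|B(o,r)|\le\delta^{-1}$. Then for any $u\in V$ and any arc $I$ of length $\delta$,
\[
\nu_u(I)\le 3C_0(\coth J_0)^{k-1}\,\delta\,\big(1+R(\delta)\big)\,.
\]
In particular, if $|B(o,r)|/r^d\to\infty$ for every $d$, then $\nu_u$ gives no mass to sets of Hausdorff dimension less than one.
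\end{cor}

\subsection{Sequences of graphs}\label{sec:seq}
For a finite graph $G_n$, let $\mu_{G_n}$ be the uniform distribution on its Lee--Yang zeros, counted with multiplicity. Recall that $(G_n)$ converges to a random rooted graph $(G,o)$ in the sense of Benjamini and Schramm \cite{BS} if, for each $r$, the $r$-ball around a uniformly chosen vertex of $G_n$, with its couplings, converges in law to $B(o,r)$. Examples are F\o lner sets in an amenable Cayley graph, and the quotients of a Cayley graph by a decreasing chain of finite index normal subgroups with trivial intersection.

\begin{cor}\label{cor:seq}
\begin{enumerate}[\rm (i)]
\item \emph{(Thermodynamic limit).} Let $G$ be as in Theorem~\ref{thm:main}, and suppose that $(G_n)$ converges to $G$ rooted at a random vertex. Then $\mu_{G_n}$ converges weakly to a measure whose density with respect to $\frac{\dd\theta}{2\pi}$ is at most $L$.
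\item \emph{(Short arcs).} Let $G$ be a transitive graph on $n$ vertices with diameter at most $A\log n$, and let $\eps>0$. Then any arc of length $\delta\ge n^{-1+\eps}$ contains at most $3C_0\max(1,A/\eps)\,\delta n$ Lee--Yang zeros of $G$.
\end{enumerate}
\end{cor}

Part (ii) applies for instance to any family of Cayley expanders. It reaches almost down to the mean spacing $2\pi/n$ of the zeros.

\subsection{Further remarks}
\begin{itemize}
\item The bound of Theorem~\ref{thm:main} is uniform up to the Yang--Lee edges. Such a bound fails on $\Z$ by \eqref{e:chain}. It is predicted to fail on $\Z^2$ above the critical temperature, where the density should diverge with exponent $-1/6$ \cite{Fis,Car}. So the existence of a density on $\Z^d$ cannot follow from a bound of this type in all dimensions. For $\Z^d$, Corollary~\ref{cor:modulus} only gives $\nu_u(I)\lesssim|I|^{d/(d+1)}$.
\item One also expects the density to be continuous and positive inside its support, see \cite{CHJR}. We do not address these properties.
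\item The proof has two steps. In Section~\ref{sec:current} we write $\Re M_o$ as a sum of nonnegative contributions, one for each vertex. In Section~\ref{sec:proof} we show that where the magnetization is large, neighboring vertices make almost the same contribution, after a simple normalization. The contributions are summable, so this cannot happen everywhere if the graph grows exponentially. Summability of a two-point function was played against exponential growth in a related way by Hutchcroft \cite{Hut}, for percolation.
\item The first step combines known devices. Duplicating the system to study $|p|^2$ goes back to Newman \cite{New}. Our exploration is a version of the backbone exploration of random currents \cite{Aiz,AF}. The resulting formula is an Agler-type sum of squares \cite{Kne}, and an Ising counterpart of the Christoffel--Darboux identity for matching polynomials \cite{HL}. We need the explicit form of its terms, so we derive it in full.
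\item The second step has qualitative relatives. Sinclair and Srivastava \cite{SS} showed that the Lee--Yang zeros of a connected graph are simple. Bencs and M\'esz\'aros \cite{BM} showed that the limiting distribution of monomer--dimer zeros has no atoms on infinite connected transitive graphs.
\end{itemize}

\medskip

We end with an example showing that symmetry cannot be dropped from Theorem~\ref{thm:main}. Let $G_n$ be the ball of radius $n$ in the $3$-regular tree, with constant couplings. A positive fraction of its vertices are leaves, and the Benjamini--Schramm limit is the \emph{canopy tree}, that is, the tree seen from the leaves. This graph has bounded degree and exponential growth, but infinitely many orbits. By \cite[Theorem B]{CHJR}, the limit of $\mu_{G_n}$ is not absolutely continuous. By Lemma~\ref{lem:local}, some measure $\nu_v$ of the canopy tree is therefore not absolutely continuous, and $M_v$ is unbounded. Theorem~\ref{thm:growth} still shows that $\inf_v|M_v(z)|$ is bounded on $\D$. It is only the passage from the infimum to the supremum that fails.

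\section{Linking the magnetization to a conserved current}\label{sec:current}

Let $G$ be finite and $o\in V$. Since $p$ has degree one in each variable, we may write $p=p_++z_op_-$ with $p_\pm$ independent of $z_o$. At $\mathbf z=(z,\dots,z)$ with $z\in\D$, we have $M_o=(p_+-z_op_-)/p$. Hence
\begin{equation}\label{e:mag}
1+M_o=\frac{2p_+}{p}\qquad\text{and}\qquad |p|^2\,\Re M_o=|p_+|^2-|z_op_-|^2\,.
\end{equation}
The Lee--Yang theorem, applied in the variable $z_o$, gives $p_+\ne0$ and $|p_-|\le|p_+|$. So $\Re M_o>0$.

We first recall the standard facts about the thermodynamic limit that were used above.

\begin{lem}\label{lem:local}
\begin{enumerate}[\rm (i)]
\item Let $G$ be infinite. As a finite set $\Lambda$ increases to $V$, the magnetization at $u$ of the subgraph induced on $\Lambda$ converges locally uniformly on $\D$. The limit $M_u$ does not depend on the exhaustion, and only depends on the orbit of $u$.
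\item If $G$ is finite, then $\mu_G=\frac1{|V|}\sum_u\nu_u$.
\item If $(G_n)$ converges to a random rooted graph $(G,o)$, then $\mu_{G_n}\to\mathbb E\,\nu_o$ weakly.
\end{enumerate}
\end{lem}

\begin{proof}
For a finite graph,
\[
\frac{p(\mathbf z)}{p(0)}=\sum_{T\subset V}\ \prod_{e\in\partial T}e^{-2J_e}\prod_{v\in T}z_v\,,
\]
where $\partial T$ is the set of edges with exactly one endpoint in $T$. Consider a monomial involving exactly the variables of a nonempty set $S$. Its coefficient in $\log(p/p(0))$ is unchanged if we set the other variables to zero, so it only depends on the edges meeting $S$. If $S$ is disconnected, the restricted polynomial factorizes and the coefficient vanishes. Thus the coefficient of $z^\ell$ in $M_u$ is a continuous function of $B(u,\ell)$ and its couplings. Holomorphic functions on $\D$ with positive real part and value $1$ at the origin form a compact family, so (i) follows.

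If $\omega_1,\dots,\omega_n$ are the zeros of $p(z,\dots,z)$, then $\sum_uM_u(z)=\sum_j\frac{\omega_j+z}{\omega_j-z}$, which gives (ii). Finally, for $\ell\ge1$ the coefficient of $z^\ell$ in $M_u$ is $2\int\omega^{-\ell}\,\dd\nu_u$. So in (iii), all Fourier coefficients converge.
\end{proof}

The next result says that the quantity $|p_+|^2-|z_op_-|^2$ behaves like a current. It is emitted at $o$, and absorbed at each vertex $u$ in proportion to $1-|z_u|^2$. It is important that the identity holds for all complex activities, including those outside $\D$.

\begin{prp}\label{prp:current}
Let $G$ be finite and fix $o\in V$. There are polynomials $\psi_u(\mathbf z)$, $u\in V$, with values in finite-dimensional Hilbert spaces, such that $\psi_u$ is independent of $z_u$, has degree at most one in each other variable, and the following hold for all $\mathbf z\in\C^V$.
\begin{enumerate}[\rm (i)]
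\item We have
\begin{equation}\label{e:current}
|p_+|^2-|z_op_-|^2=\sum_{u\in V}(1-|z_u|^2)\,\|\psi_u\|^2\,.
\end{equation}
\item $\|\psi_o\|^2=\frac12(|p_+|^2+|p_-|^2)$.
\item Let $\{u,w\}\in E$, and write $\psi_u=\psi_u^0+z_w\psi_u^1$ with $\psi_u^0,\psi_u^1$ independent of $z_w$. Then
\[
\|\psi_u^0\|^2+\|\psi_u^1\|^2\le2\|\psi_u\|^2+\frac{2^{D+1}}{1-e^{-4J_0}}\,\|\psi_w\|^2\,.
\]
\end{enumerate}
\end{prp}

\begin{proof}
We use two configurations $\sigma,\sigma'\in\{\pm1\}^V$. For a function $K(\sigma,\sigma')$, let $[K]=\sum_{\sigma,\sigma'}K(\sigma,\sigma')$. Call $K$ \emph{positive}, written $K\succeq0$, if it is a finite sum of terms $\phi(\sigma)\overline{\phi(\sigma')}$. Sums and products of positive functions are positive, and $K\succeq0$ implies $[K]\ge0$.

Put $s_u=\frac12(\sigma_u+\sigma_u')\in\{-1,0,1\}$, and let $\chi_u=s_u^2$ be the indicator of $\sigma_u=\sigma_u'$. With $n_u=\frac12(1-\sigma_u)$ and $n_u'=\frac12(1-\sigma'_u)$, define
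\begin{align*}
\alpha_u&=z_u^{n_u}\,\bar z_u^{\,n_u'}\,, & \alpha_u^*&=\tfrac12(1+|z_u|^2)\,\chi_u\,,\\
\beta_e&=e^{J_e(\sigma_e+\sigma_e')}\,, & \beta_e^*&=\cosh\big(J_e(\sigma_e+\sigma_e')\big)\,.
\end{align*}
These four functions are positive, and so is $\chi_u$. Moreover $\beta_e^*-\frac12\beta_e\succeq0$. By the definition of $p_\pm$,
\begin{equation}\label{e:start}
|p_+|^2-|z_op_-|^2=\Big[s_o\prod_{u\in V}\alpha_u\prod_{e\in E}\beta_e\Big]\,.
\end{equation}
We move the factor $s_o$ through the graph using two identities. For $v\in V$ and $e=\{v,y\}\in E$,
\begin{align}
s_v\alpha_v&=\tfrac12(1-|z_v|^2)\,\chi_v+s_v\alpha_v^*\,,\label{e:vertex}\\
s_v\beta_e&=s_v\beta_e^*+\sinh(2J_e)\,\chi_v\,s_y\,.\label{e:edge}
\end{align}
All terms vanish if $s_v=0$. If $s_v=\pm1$, the first identity is immediate, and the second follows from $\sigma_e+\sigma_e'=2s_vs_y$ and $\sinh(2J_es_vs_y)=s_vs_y\sinh(2J_e)$.

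\medskip

\emph{The exploration.} Fix a total order on $E$. A \emph{history} $\pi$ is a finite sequence of the moves described below. It has a current vertex $v$, a set $S$ of processed vertices, a set $F_0$ of rejected edges and a set $F_1$ of crossed edges. We put $F=F_0\cup F_1$. The empty history has $v=o$ and $S=F=\emptyset$. The moves are as follows.
\begin{enumerate}[\rm (a)]
\item If $v\notin S$, we call $\pi$ an \emph{arrival at $v$}. The only move is to add $v$ to $S$.
\item If $v\in S$ and some edge at $v$ is not in $F$, let $e=\{v,y\}$ be the first such edge. There are two moves. Either add $e$ to $F_0$ and stay at $v$, or add $e$ to $F_1$ and make $y$ the current vertex.
\item If $v\in S$ and all edges at $v$ are in $F$, there is no move.
\end{enumerate}
Each move enlarges $S$ or $F$, so the histories form a finite tree. Note that each edge of $F$ has an endpoint in $S$. Define
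\[
K_\pi=\prod_{u\in S}\alpha_u^*\prod_{u\notin S\cup\{v\}}\alpha_u\prod_{e\in F_0}\beta_e^*\prod_{e\in F_1}\sinh(2J_e)\prod_{e\notin F}\beta_e\,.
\]
Let $I(\pi)=[s_v\alpha_vK_\pi]$ if $v\notin S$, and $I(\pi)=[s_vK_\pi]$ if $v\in S$. For the empty history, $I$ is the right-hand side of \eqref{e:start}.

In case (a), if $\pi'$ is the extension of $\pi$, then \eqref{e:vertex} gives
\[
I(\pi)=\tfrac12(1-|z_v|^2)\,[\chi_vK_\pi]+I(\pi')\,.
\]
In case (b), $K_\pi$ already contains the factor $\chi_v$. So \eqref{e:edge} shows that $I(\pi)$ is the sum of the values of $I$ at the two extensions. In case (c), $K_\pi$ depends on $(\sigma_v,\sigma_v')$ only through $\chi_v$ and some factors $\beta_e^*$. It is thus invariant under $(\sigma_v,\sigma_v')\mapsto(-\sigma_v,-\sigma_v')$, while $s_v$ changes sign. Hence $I(\pi)=0$. Summing over the tree of histories, we get
\begin{equation}\label{e:Pu}
|p_+|^2-|z_op_-|^2=\sum_{u\in V}(1-|z_u|^2)P_u\,,\qquad P_u:=\frac12\sum_{\pi\text{ arrival at }u}[\chi_uK_\pi]\,.
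\end{equation}

Let $\pi$ be an arrival at $u$. Each factor of $\chi_uK_\pi$ is a sum of terms $\phi(\sigma)\overline{\phi(\sigma')}$. The variable $z_u$ does not occur. Each other variable $z_y$ occurs in exactly one factor, $\alpha_y$ or $\alpha_y^*$, and the corresponding functions $\phi$ can be taken to be polynomials of degree at most one in $z_y$. Expanding the product shows that $P_u$ is a finite sum of squared moduli of polynomials which are independent of $z_u$ and have degree at most one in each variable. We let $\psi_u$ be the vector of these polynomials, so that $P_u=\|\psi_u\|^2$. This proves (i). The only arrival at $o$ is the empty history, which proves (ii).

\medskip

\emph{Proof of \emph{(iii)}.} The left-hand side is the average of $P_u$ over $z_w\in\T$, the other variables being fixed. We average each term of \eqref{e:Pu}. Let $\pi$ be an arrival at $u$.

If $w\in S$, the average replaces $\frac12(1+|z_w|^2)$ by $1$, which multiplies the term by at most $2$. So these histories contribute at most $2P_u$.

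If $w\notin S$, the average replaces $\alpha_w$ by $\chi_w$. The edge $e_0=\{u,w\}$ is not in $F$, since neither endpoint is in $S$. Let $F'$ be the set of edges at $u$ which precede $e_0$ and are not in $F$, so $|F'|\le D-1$. The average of $\chi_uK_\pi$ can be written as
\[
\widetilde K_\pi=\chi_u\chi_w\,\beta_{e_0}\,H\prod_{e\in F'}\beta_e\,,\qquad H\succeq0\,.
\]
Extend $\pi$ by processing $u$, rejecting the edges of $F'$ and crossing $e_0$. This gives an arrival $\pi^\sharp$ at $w$, and with the same $H$,
\[
\chi_wK_{\pi^\sharp}=\tfrac12(1+|z_u|^2)\sinh(2J_{e_0})\,\chi_u\chi_w\,H\prod_{e\in F'}\beta_e^*\,.
\]
Now $\beta_e^*-\frac12\beta_e\succeq0$. Also $\chi_u\chi_w(e^{2J_{e_0}}-\beta_{e_0})\succeq0$, as it equals $\chi_u\chi_w$ times a nonnegative function of $(\sigma_u,\sigma_w)$. Since products of positive functions are positive, it follows that
\[
[\chi_wK_{\pi^\sharp}]\ge2^{-D}e^{-2J_{e_0}}\sinh(2J_{e_0})\,[\widetilde K_\pi]\ge2^{-D-1}(1-e^{-4J_0})\,[\widetilde K_\pi]\,.
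\]
The map $\pi\mapsto\pi^\sharp$ is injective, because $\pi$ is the only initial segment of $\pi^\sharp$ which is an arrival at $u$. Summing over $\pi$ proves (iii).
\end{proof}

\section{The proof for the magnetization}\label{sec:proof}

In \S\S~\ref{sec:edge}--\ref{sec:harnack}, the graph $G$ is finite, and we fix $o\in V$ and $z\in\D$. We write
\[
m_v=|1+M_v(z)|\qquad\text{and}\qquad P_v=\|\psi_v(z,\dots,z)\|^2\,.
\]
The constants $C$, and those implied by $O(\cdot)$, depend only on $D$ and $J_0$.

\subsection{The polynomial of an edge}\label{sec:edge}
Fix an edge $\{u,w\}$ and let $t=e^{-2J_{\{u,w\}}}$, so that $t\le e^{-2J_0}<1$. Put $z_u=\xi$ and $z_w=\zeta$, and keep all other variables equal to $z$. By the Lee--Yang theorem, $p$ does not vanish at $\xi=\zeta=0$. Dividing by this value, we obtain a polynomial
\[
1+a\xi+b\zeta+c\,\xi\zeta=f(\zeta)+\xi g(\zeta)\,,\qquad f(\zeta)=1+b\zeta\,,\quad g(\zeta)=a+c\zeta\,.
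\]
Let $\eta=f(z)+zg(z)\neq0$ be its value at $(z,z)$. By \eqref{e:mag}, applied at $u$ and at $w$,
\begin{equation}\label{e:mumw}
m_u=\frac{2|1+bz|}{|\eta|}\qquad\text{and}\qquad m_w=\frac{2|1+az|}{|\eta|}\,.
\end{equation}
So a large magnetization means that $\eta$ is small. The next lemma shows that $|g|$ is then close to $|f|$ on the whole circle. This is where we use that the edge has a positive coupling.

\begin{lem}\label{lem:edge}
We have $|a|,|b|\le t$, and $|g|\le|f|$ on $\overline\D$. Moreover,
\begin{equation}\label{e:ab}
|a|^2-|b|^2=O(|\eta|)\,,\qquad |g(z)|^2=|f(z)|^2+O(|\eta|)\,,
\end{equation}
and, uniformly for $\zeta\in\overline\D$,
\begin{equation}\label{e:Q}
Q(\zeta):=|f(\zeta)|^2-|g(\zeta)|^2=(1-|a|^2)(1-|\zeta|^2)+O(|\eta|)\,.
\end{equation}
\end{lem}

\begin{proof}
Deleting the edge $\{u,w\}$ replaces $(a,b,c)$ by $(a',b',c)$, where $a'=a/t$ and $b'=b/t$. By the Lee--Yang theorem for the smaller graph, $1+a'\xi+b'\zeta+c\,\xi\zeta$ has no zero in $\D^2$. Hence
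\[
|a'+c\zeta|\le|1+b'\zeta|\qquad\text{and}\qquad|b'+c\xi|\le|1+a'\xi|
\]
on $\overline\D$. At the origin this gives $|a'|,|b'|\le1$, so $|a|,|b|\le t$. Put
\[
X=1-|c|^2\,,\qquad Y=|b'|^2-|a'|^2\,,\qquad W=b'-\overline{a'}c\,.
\]
On $\T$, the first inequality reads $X+Y+2\Re(W\zeta)\ge0$, that is, $2|W|\le X+Y$. Averaging the square of the second one over $\T$ gives $Y\le X$. Thus $|Y|\le X$ and $|W|\le X$.

Expanding $Q$, we find
\begin{equation}\label{e:Qexp}
Q(\zeta)=(1-|a|^2)(1-|\zeta|^2)+2t\Re(W\zeta)+(X+t^2Y)|\zeta|^2\,.
\end{equation}
For $\zeta\in\T$, this gives
\[
Q(\zeta)\ge X+t^2Y-t(X+Y)=(1-t)(X-tY)\ge(1-t)^2X\,.
\]
Since $1-t\le|f|\le2$ on $\overline\D$, the maximum principle yields
\[
|g/f|^2\le1-\tfrac14(1-t)^2X\qquad\text{on }\overline\D\,.
\]
In particular $|g|\le|f|$. On the other hand, $|g(z)|\ge|zg(z)|\ge|f(z)|-|\eta|$. This proves the second part of \eqref{e:ab}, and shows that $1-|g(z)/f(z)|^2=O(|\eta|)$. Hence $X=O(|\eta|)$. The remaining claims follow from \eqref{e:Qexp} and $|b|^2-|a|^2=t^2Y$.
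\end{proof}

From \eqref{e:mumw} and $|a|,|b|\le t$ we obtain, for every edge $\{u,w\}$,
\begin{equation}\label{e:rough}
|\eta|\le\frac4{m_u}\qquad\text{and}\qquad m_u\le\frac{1+t}{1-t}\,m_w\le(\coth J_0)\,m_w\,.
\end{equation}

\subsection{A Harnack inequality}\label{sec:harnack}
At a zero of $p$, the left-hand side of \eqref{e:current} vanishes, so no current is emitted. If $m_u$ is large, a curve of zeros in the variables $(z_u,z_w)$ passes close to $(z,z)$. Along this curve, the current created at one endpoint of the edge must be absorbed almost entirely at the other. This lets us compare $P_u$ and $P_w$, however far the edge is from $o$.

\begin{prp}\label{prp:harnack}
There is a constant $C_1$, depending only on $D$ and $J_0$, such that for any edge $\{u,w\}$ with $m_u\ge C_1$,
\[
\frac{P_w}{m_w}\ge e^{-C_1/m_u}\,\frac{P_u}{m_u}\,.
\]
\end{prp}

\begin{proof}
We keep the notation of \S~\ref{sec:edge}. By \eqref{e:rough}, we may assume that $|\eta|$ is smaller than any given positive constant depending on $D$ and $J_0$. Then $g(z)\neq0$ by \eqref{e:ab}. Write
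\[
\psi_u=\psi_u^0+\zeta\psi_u^1\qquad\text{and}\qquad\psi_w=\psi_w^0+\xi\psi_w^1\,,
\]
where the four coefficients do not depend on $\xi,\zeta$. Let $N$ be the sum of their squared norms. By Proposition~\ref{prp:current}(iii), applied to both orientations of the edge,
\begin{equation}\label{e:N}
N\le C(P_u+P_w)\,.
\end{equation}

Let $\zeta\in\C$ with $g(\zeta)\ne0$, and take $\xi=-f(\zeta)/g(\zeta)$. Then $p=0$, so $|p_+|=|z_op_-|$. Multiplying \eqref{e:current} by $|g(\zeta)|^2$, we get
\begin{equation}\label{e:balance}
Q(\zeta)\,U(\zeta)-(1-|\zeta|^2)\,\widetilde U(\zeta)=\|\rho(\zeta)\|^2\,,
\end{equation}
where
\[
U(\zeta)=\|\psi_u^0+\zeta\psi_u^1\|^2\,,\qquad\widetilde U(\zeta)=\|g(\zeta)\psi_w^0-f(\zeta)\psi_w^1\|^2\,,
\]
\[
\rho(\zeta)=(1-|z|^2)^{1/2}\bigoplus_{y\ne u,w}g(\zeta)\,\psi_y\Big(-\frac{f(\zeta)}{g(\zeta)},\zeta\Big)\,.
\]
Each $\psi_y$ has degree at most one in $\xi$, so $\rho$ is a vector-valued polynomial in $\zeta$. By continuity, \eqref{e:balance} holds for all $\zeta\in\C$.

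We have $U\le2N$ on $\overline\D$. By \eqref{e:Q} and \eqref{e:balance}, $\|\rho\|^2\le C|\eta|N$ on $\T$. By the maximum principle, the same bound holds on $\overline\D$. Inserting it in \eqref{e:balance} and using \eqref{e:Q} again, we obtain
\[
(1-|\zeta|^2)\,\big|(1-|a|^2)U(\zeta)-\widetilde U(\zeta)\big|\le C|\eta|N\,,\qquad\zeta\in\overline\D\,.
\]
So $(1-|a|^2)U-\widetilde U=O(|\eta|N)$ on the disc $|\zeta|\le\frac12$. This function lies in the four-dimensional space spanned by $1$, $\Re\zeta$, $\Im\zeta$ and $|\zeta|^2$, on which all norms are equivalent. Hence it is $O(|\eta|N)$ on all of $\overline\D$.

We now take $\zeta=z$. Then $U(z)=P_u$. Since $f(z)=\eta-zg(z)$, we have by \eqref{e:ab},
\[
\widetilde U(z)=\big\|g(z)(\psi_w^0+z\psi_w^1)-\eta\,\psi_w^1\big\|^2=|1+bz|^2P_w+O(|\eta|N)\,.
\]
This proves the first of the following relations. The second is obtained by exchanging $u$ and $w$, which exchanges $a$ and $b$ and leaves $\eta$ and $N$ unchanged:
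\begin{equation}\label{e:pair}
\begin{aligned}
(1-|a|^2)P_u&=|1+bz|^2P_w+O(|\eta|N)\,,\\
(1-|b|^2)P_w&=|1+az|^2P_u+O(|\eta|N)\,.
\end{aligned}
\end{equation}
The four coefficients lie in $[(1-t)^2,4]$. For small $|\eta|$, \eqref{e:N} and \eqref{e:pair} therefore give $P_u\le CP_w$ and $P_w\le CP_u$, hence $N\le C\min(P_u,P_w)$. If $P_u=0$, there is nothing to prove. Otherwise, \eqref{e:pair} gives two expressions for $P_u/P_w$, each with relative error $O(|\eta|)$. Their product is
\[
\Big(\frac{P_u}{P_w}\Big)^2=\frac{|1+bz|^2}{|1+az|^2}\cdot\frac{1-|b|^2}{1-|a|^2}\,\big(1+O(|\eta|)\big)=\Big(\frac{m_u}{m_w}\Big)^2\big(1+O(|\eta|)\big)\,,
\]
where we used \eqref{e:mumw} and \eqref{e:ab}. Since $|\eta|\le4/m_u$, the claim follows.
\end{proof}

\subsection{Proof of the theorems}
We take $C_0=\max(C_1,8e)$.

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Suppose first that $G$ is finite, and that $m_v\ge m'>C_0$ for all $v\in B(o,r)$. By Proposition~\ref{prp:current}(ii) and \eqref{e:mag},
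\[
P_o\ge\tfrac12|p_+|^2=\tfrac18|p|^2m_o^2\,.
\]
Applying Proposition~\ref{prp:harnack} along a geodesic from $o$ to $v\in B(o,r)$, we get
\[
P_v\ge\frac{m_v}{m_o}\,e^{-C_0d(o,v)/m'}P_o\ge\tfrac18|p|^2\,m_o\,m'\,e^{-C_0d(o,v)/m'}\,.
\]
On the other hand, \eqref{e:mag} and \eqref{e:current} give
\[
(1-|z|^2)\sum_{v\in V}P_v=|p|^2\,\Re M_o\le|p|^2m_o\,.
\]
As $p\ne0$, we conclude that
\begin{equation}\label{e:ball}
(1-|z|^2)\,m'\sum_{v\in B(o,r)}e^{-C_0d(o,v)/m'}\le8\,.
\end{equation}
This proves the theorem for finite graphs.

Now let $G$ be infinite. Fix $r$ and $m'\in(C_0,m)$. By Lemma~\ref{lem:local}(i), a large enough finite induced subgraph containing $B(o,r)$ satisfies $m_v\ge m'$ for all $v\in B(o,r)$. Distances from $o$ within $B(o,r)$ are the same in this subgraph as in $G$. So \eqref{e:ball} holds. Letting $r\to\infty$ and $m'\uparrow m$ gives \eqref{e:growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
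Fix $z\in\D$ and let $m=\inf_v|1+M_v(z)|$. The second bound in \eqref{e:rough} passes to infinite graphs by Lemma~\ref{lem:local}(i). The quantity $m_v$ is constant on each of the $k$ orbits. Since $G$ is connected, each vertex is within distance $k-1$ of each orbit. As $\Re M_u>0$, it follows that
\begin{equation}\label{e:infsup}
|M_u(z)|\le|1+M_u(z)|\le(\coth J_0)^{k-1}\,m\qquad\text{for all }u\in V\,.
\end{equation}

If $m>C_0/\gamma$, the left-hand side of \eqref{e:growth} is at least $\sup_r|B(o,r)|e^{-C_0r/m}=+\infty$. So Theorem~\ref{thm:growth} forces $m\le C_0\max(1,\gamma^{-1})$, and \eqref{e:infsup} gives $|M_u|\le L$.

Finally, $\Re M_u$ is the Poisson integral of $\nu_u$. So $\nu_u$ is the weak limit of the measures $\Re M_u(se^{\ii\theta})\frac{\dd\theta}{2\pi}$ as $s\uparrow1$, and $\nu_u\le L\,\frac{\dd\theta}{2\pi}$.
\end{proof}

\subsection{Proof of the corollaries}
Let $I$ be an arc of length $\delta<1$ with midpoint $\omega_I$, and take $z=(1-\delta)\omega_I$. Then $1-|z|^2\ge\delta$, and $|\omega-z|\le\frac32\delta$ for $\omega\in I$. So the Poisson kernel is at least $\frac4{9\delta}$ on $I$, and
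\begin{equation}\label{e:poisson}
\nu_u(I)\le3\delta\,\Re M_u(z)\,.
\end{equation}
As before, let $m=\inf_v|1+M_v(z)|$.

For Corollary~\ref{cor:modulus}, suppose that $m>C_0$ and let $r=\lfloor m/C_0\rfloor$. Restricting the sum in \eqref{e:growth} to $B(o,r)$ gives $|B(o,r)|\le8e/(\delta m)$. Since $C_0\ge8e$, we get $r|B(o,r)|\le\delta^{-1}$, so $r\le R(\delta)$. Thus $m\le C_0(1+R(\delta))$ in all cases, and the bound follows from \eqref{e:infsup} and \eqref{e:poisson}. If the growth is faster than any polynomial, then $R(\delta)=\delta^{-o(1)}$ as $\delta\to0$. Hence for each $s<1$ there is $C_s$ with $\nu_u(I)\le C_s|I|^s$ for all arcs, and $\nu_u$ vanishes on sets of Hausdorff dimension less than $s$.

Part (i) of Corollary~\ref{cor:seq} follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:local}(iii). In part (ii) we may assume $\delta<1$, as there are only $n$ zeros. By transitivity, $\mu_G=\nu_u$ and $m=|1+M_u(z)|$ for every $u$. If $m>C_0\max(1,A/\eps)$, then \eqref{e:growth} gives
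\[
n^{1-\eps}\le n\,e^{-C_0A\log n/m}\le\frac8{\delta m}\le\frac8m\,n^{1-\eps}\,,
\]
which is impossible since $m>8$. So $m\le C_0\max(1,A/\eps)$, and \eqref{e:poisson} completes the proof.

\begin{thebibliography}{99}

\bibitem{Aiz}
M.~Aizenman, \emph{Geometric analysis of $\varphi^4$ fields and Ising models. Parts I and II}, Comm. Math. Phys. \textbf{86} (1982) 1--48.

\bibitem{AF}
M.~Aizenman, R.~Fern\'andez, \emph{On the critical behavior of the magnetization in high-dimensional Ising models}, J. Stat. Phys. \textbf{44} (1986) 393--454.

\bibitem{BM}
F.~Bencs, A.~M\'esz\'aros, \emph{Atoms of the matching measure}, arXiv:2005.12107.

\bibitem{BS}
I.~Benjamini, O.~Schramm, \emph{Recurrence of distributional limits of finite planar graphs}, Electron. J. Probab. \textbf{6} (2001), no.~23.

\bibitem{BBCKK}
M.~Biskup, C.~Borgs, J.~T.~Chayes, L.~J.~Kleinwaks, R.~Koteck\'y, \emph{Partition function zeros at first-order phase transitions: a general analysis}, Comm. Math. Phys. \textbf{251} (2004) 79--131.

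\bibitem{BLR}
P.~Bleher, M.~Lyubich, R.~Roeder, \emph{Lee--Yang zeros for the DHL and 2D rational dynamics, I. Foliation of the physical cylinder}, J. Math. Pures Appl. \textbf{107} (2017) 491--590.

\bibitem{Car}
J.~L.~Cardy, \emph{Conformal invariance and the Yang--Lee edge singularity in two dimensions}, Phys. Rev. Lett. \textbf{54} (1985) 1354--1356.

\bibitem{CHJR}
I.~Chio, C.~He, A.~L.~Ji, R.~K.~W.~Roeder, \emph{Limiting measure of Lee--Yang zeros for the Cayley tree}, Comm. Math. Phys. \textbf{370} (2019) 925--957.

\bibitem{Fis}
M.~E.~Fisher, \emph{Yang--Lee edge singularity and $\varphi^3$ field theory}, Phys. Rev. Lett. \textbf{40} (1978) 1610--1613.

\bibitem{dlH}
P.~de~la~Harpe, \emph{Topics in Geometric Group Theory}, University of Chicago Press, 2000.

\bibitem{HL}
O.~J.~Heilmann, E.~H.~Lieb, \emph{Theory of monomer-dimer systems}, Comm. Math. Phys. \textbf{25} (1972) 190--232.

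\bibitem{Hut}
T.~Hutchcroft, \emph{Critical percolation on any quasi-transitive graph of exponential growth has no infinite clusters}, C. R. Math. Acad. Sci. Paris \textbf{354} (2016) 944--947.

\bibitem{JN}
J.~Jiang, C.~M.~Newman, \emph{Thermodynamic limit of the first Lee--Yang zero}, arXiv:2210.03602.

\bibitem{Kne}
G.~Knese, \emph{Rational inner functions in the Schur--Agler class of the polydisk}, Publ. Mat. \textbf{55} (2011) 343--357.

\bibitem{LY}
T.~D.~Lee, C.~N.~Yang, \emph{Statistical theory of equations of state and phase transitions. II. Lattice gas and Ising model}, Phys. Rev. \textbf{87} (1952) 410--419.

\bibitem{New}
C.~M.~Newman, \emph{Zeros of the partition function for generalized Ising systems}, Comm. Pure Appl. Math. \textbf{27} (1974) 143--159.

\bibitem{SS}
A.~Sinclair, P.~Srivastava, \emph{Lee--Yang theorems and the complexity of computing averages}, Comm. Math. Phys. \textbf{329} (2014) 827--858.

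\end{thebibliography}
\end{document}
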